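# THE EULER SCHEME CONVERGES AT A POLYNOMIAL RATE FOR MULTIDIMENSIONAL DIFFUSION PROCESSES WITH DISCONTINUOUS COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

We bound the error of the Euler scheme for uniformly elliptic diffusion processes with discontinuous coefficients, in any dimension. We only ask that the coefficients have bounded variation, on average, along the rays issued from each point. This allows interfaces with corners, edges, cusps and tangential contacts, as well as bounded semialgebraic coefficients. The law of the path is approximated at a rate $h^\kappa$, where $\kappa>0$ depends only on the dimension and on the ellipticity constant. In general, the dependence on the ellipticity cannot be removed. The rate follows from a Hölder stability estimate for the martingale problem, which also gives uniqueness in law.

**1. Introduction.** This article is concerned with the speed at which the Euler scheme approaches the diffusion process $X$ generated on $\mathbb R^d$ by

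$$L=\frac12\sum_{i,j}a_{ij}\,\partial_i\partial_j+\sum_i b_i\,\partial_i,\tag{1}$$

when $a$ and $b$ are discontinuous. If $\sigma$ is a Borel function with $\sigma\sigma^{\mathsf T}=a$, then $X$ is a weak solution of $dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt$ with $X_0=x$. The scheme is defined by $X^h_0=x$ and

$$X^h_t=X^h_{kh}+\sigma(X^h_{kh})(W_t-W_{kh})+b(X^h_{kh})(t-kh),\qquad kh\le t\le(k+1)h.\tag{2}$$

Yan [25] proved that $X^h$ converges in law when the discontinuities form a null set and the limit is unique in law. Lejay and Martinez [17] singled out the speed of this convergence as an open problem, already for $d=1$. They built another scheme, which uses the exact behavior of $X$ at each discontinuity. Such a description is rarely available in higher dimensions, where interfaces may meet.

We show that (2) converges at a polynomial rate, although it uses no information on the interfaces. The usual proof of a rate requires bounds on the second derivatives of the solutions of $Lu=g$. Here these solutions need not even be Lipschitz continuous. We use instead a balance between their irregularity and the time spent by the process near the singular points.

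A simple case shows this balance. Let $b=0$, and let $a$ be constant on each of finitely many sectors of the plane with vertex $0$. Let $p$ be the probability of going from distance $2\theta$ to distance $1$ from the vertex without coming within distance $\theta$. The process makes about $1/p$ visits to the ball of radius $\theta$. If $Lu=0$, an inexact simulation of one visit changes $\mathbb E[u(X)]$ by at most the oscillation of $u$ on the ball of radius $2\theta$. The Harnack inequality bounds this oscillation by $C\theta^\beta p$ for some $\beta>0$. The total error made near the vertex is thus $O(\theta^\beta)$, whatever the value of $p$. A general coefficient of our class is nearly conical around each point at all but a bounded number of scales, and we iterate this estimate across the scales.

Weak rates are known for Hölder continuous coefficients [19] and for irregular drifts [13]. For $d=1$ and finitely many jumps, Martinez and Talay [18] obtained the order $1/2-\varepsilon$ after a change of scale. Frikha [10] treated skew diffusions, and Ngo and Taguchi [21] obtained a logarithmic strong rate for $d=1$. For $d\ge2$, the schemes of [2, 7] are designed for divergence-form operators with a smooth interface. We know of no rate for (2) when several interfaces of $a$ meet, even if $a$ is piecewise constant.

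Some structure is needed, since uniqueness in law may fail for measurable $a$ when $d\ge3$ [20]. Bass and Pardoux [1] proved uniqueness for coefficients that are constant on polyhedra. Small sets of discontinuities are treated in [4, 15, 23]; see also [16]. The use of positivity to remove a singular point goes back to these works. We also borrow the dimension reduction of Federer [8], the counting of good and bad scales of Cheeger and Naber [5], and the perturbation at a fixed ratio of scales of Caffarelli [3].

*Outline of the article.* Section 2 collects standard estimates, and Section 3 reduces the problem to martingales. Section 4 contains the balance described above. The stability estimate is proved in Section 5 and applied to the Euler scheme in Section 6. Section 7 gives examples, including one where the convergence is slow.

HYPOTHESES. For a bounded Borel function $\varphi$ and $0<r\le1$, let $\varphi_r$ be its convolution with a standard mollifier supported in $B(0,r)$. The *radial variation* of $\varphi$ is

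$$[\varphi]=\sup_{0<r\le1}\ \sup_{x\in\mathbb R^d}\int_{|y|<1}\frac{|y\cdot\nabla\varphi_r(x+y)|}{|y|^d}\,dy.\tag{3}$$

In polar coordinates, this integral is the variation of $\varphi_r$ along the unit segments issued from $x$, integrated over their directions. Let $\mathcal S_\Lambda$ be the set of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. We assume that $a$ and $b$ are Borel and that

(4a) $\quad a(x)\in\mathcal S_\Lambda$ and $|b(x)|\le\Lambda$ for all $x$,

(4b) $\quad [a]\le K$ and $[b]\le K$.

For $d=1$, (4b) means that the coefficients are, up to null sets, of uniformly bounded variation on unit intervals. In any dimension, it holds for coefficients that are piecewise Lipschitz on a partition generated by finitely many convex sets, bounded $\mathcal C^2$ domains and semialgebraic sets (Section 7.1).

A process $Y_t=x+\int_0^tB_s\,ds+M_t$ is *admissible* if $M$ is a continuous martingale starting from $0$ with $d\langle M\rangle_t=A_t\,dt$, $A_t\in\mathcal S_\Lambda$ and $|B_t|\le\Lambda$. Fix $T>0$. The *defect* of $Y$ is

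$$\Delta(Y)=\mathbb E\int_0^T\bigl(|A_t-a(Y_t)|+|B_t-b(Y_t)|\bigr)\,dt.$$

We write $\mathcal W(Y,X)=\sup|\mathbb EF(Y)-\mathbb EF(X)|$, where $F$ ranges over the functionals on $\mathcal C([0,T];\mathbb R^d)$ that are 1-Lipschitz for the uniform norm. A weak solution $X$ exists under (4a) by [14], Theorem 2.6.1.

THEOREM 1. *Assume* (4a)–(4b). *There exist $\kappa=\kappa(d,\Lambda)>0$ and $C=C(d,\Lambda,K,T)$ such that, for every starting point and every $h\in(0,1]$,*
$$\mathcal W(X^h,X)\le Ch^\kappa.$$

THEOREM 2. *Assume* (4a)–(4b). *There exist $\kappa=\kappa(d,\Lambda)>0$ and $C=C(d,\Lambda,K,T)$ such that every admissible process $Y$ with the same starting point as $X$ satisfies*
$$\mathcal W(Y,X)\le C\Delta(Y)^\kappa.$$
*In particular, $X$ is unique in law.*

The exponents come from the Harnack inequality and the constants from a compactness argument, so neither is explicit. For $d=1$ and smooth test functions, a direct argument gives the order $1/2$ (Proposition 4). For $d=4$, no positive exponent is valid for all $\Lambda$ (Proposition 5).

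**2. Properties of the coefficients and of the processes.** A constant is called *universal* if it depends only on $d$ and $\Lambda$. We set $L_c=\frac12\operatorname{tr}(c\nabla^2)$.

2.1. *The coefficients.* Let $\mathcal A$ be the set of $\mathcal S_\Lambda$-valued functions $a$ with $[a]\le K$. By convexity and Fatou's lemma, $\mathcal A$ is stable under mollification, under the maps $a\mapsto a(x+R\,\cdot)$ for $R\le1$, and under limits in $\mathrm L^1_{\rm loc}$. Integrating the integral in (3) with respect to $x$ over a ball of radius 2 gives $\int_{B(x,1)}|\nabla\varphi_r|\le C[\varphi]$. Hence $\mathcal A$ is compact in $\mathrm L^1_{\rm loc}$, and

$$\int_{B(x,1)}|\varphi(z+y)-\varphi(z)|\,dz\le C[\varphi]\,|y|,\qquad |y|\le1.\tag{5}$$

We call $a$ a *cone* with vertex $z_0$ if $a(z_0+s\,\cdot)=a(z_0+\cdot)$ a.e. for every $s>0$, that is, if $(z-z_0)\cdot\nabla a=0$ as a distribution. Its *spine* is the subspace $V=\{e:e\cdot\nabla a=0\}$. Subtracting the equations of two vertices shows that all the vertices lie in $z_0+V$.

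2.2. *The processes.* An admissible process restarted at a stopping time is admissible under the conditional law. Our estimates therefore hold conditionally on the past, and we use this freely.

Krylov's estimate ([14], Chapter 2) states that $\mathbb E\int_0^\tau|\varphi(Y_t)|\,dt\le C\|\varphi\|_{\mathrm L^d(B)}$ if $Y$ is admissible and stays in a unit ball $B$ up to $\tau$. Summing over successive exits from unit balls gives

$$\mathbb E\int_0^T|\varphi(Y_t)|\,dt\le C(1+T)\sup_x\|\varphi\|_{\mathrm L^d(B(x,1))}.\tag{6}$$

In particular, if $\varphi$ is bounded and satisfies a bound of the form (5), then

$$\mathbb E\int_0^T|\varphi-\varphi_r|(Y_t)\,dt\le Cr^{1/d}.\tag{7}$$

An *$a$-diffusion* is an admissible martingale $X$ with $A_t=a(X_t)$. We call $a$ *well posed* if, for each starting point, all the $a$-diffusions have the same law.

Let $c_m\to a$ in $\mathrm L^1_{\rm loc}$. Let $X^m$ be admissible martingales starting from $x$, with $\mathbb E\int_0^t|A^m_s-c_m(X^m_s)|\,ds\to0$ for every $t$. Their laws are tight. Approximating $a$ by continuous functions and using Krylov's estimate shows that every limit is an $a$-diffusion. If $a$ is well posed, the laws thus converge. So do the laws of the exit positions from a ball, since the limit leaves the closed ball as soon as it reaches its boundary.

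2.3. *The elliptic equation.* We use the Krylov–Safonov estimates ([11], Section 9.8), whose constants are universal for $\mathcal S_\Lambda$-valued $c$. Nonnegative solutions of $L_cu=0$ satisfy the Harnack inequality. Moreover, for some universal $\gamma\in(0,1)$, the interior $\mathcal C^\gamma$ norm of $u\in\mathcal C^2$ is bounded by $C(\|u\|_\infty+\|L_cu\|_\infty)$.

Suppose that $c$ is smooth and invariant along a unit vector $e$, and that $L_cu=0$ in a ball $B$. Then $\partial_eu$ solves the same equation, and for every smaller ball $B'$,

$$\|\partial_eu\|_{\mathcal C^\gamma(B')}\le C(d,\Lambda,B,B')\,\|u\|_{\mathrm L^\infty(B)}.\tag{8}$$

Indeed, after shrinking $B$, the quantity $M=\sup_z\operatorname{dist}(z,\partial B)|\partial_eu(z)|$ is finite. Apply the mean value theorem on a segment of length $s\operatorname{dist}(z,\partial B)$, together with the Hölder estimate for $\partial_eu$. This gives $M\le2\|u\|_\infty/s+Cs^\gamma M$, and it suffices to take $s$ small.

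**3. Removing the drift.** The next statement is proved in Section 5.4. We show here that it implies Theorem 2.

PROPOSITION 1. *Let $a\in\mathcal A$ and $\delta>0$. Let $X$ and $X'$ be admissible martingales with the same starting point, each satisfying $\mathbb E\int_0^T|A_t-a(X_t)|\,dt\le\delta$. If $F$ is 1-Lipschitz and $|F|\le1$, then*
$$|\mathbb EF(X)-\mathbb EF(X')|\le C(d,\Lambda,K,T)\,\delta^{\kappa_0},$$
*where $\kappa_0>0$ is universal.*

PROOF OF THEOREM 2. Since $\mathcal W(Y,X)\le C$, we may assume $\Delta(Y)<1$. Let $\Delta\in(0,1]$ be any upper bound for $\Delta(Y)$. Set $H=A^{-1}B$. By the Girsanov theorem, $Y$ is an admissible martingale under a probability $\mathbb Q$ such that

$$\frac{d\mathbb P}{d\mathbb Q}=\Phi=\exp\Bigl(\int_0^TH_t\cdot dY_t-\frac12\int_0^TH_t\cdot B_t\,dt\Bigr).$$

All the moments of $\Phi^{\pm1}$ are bounded. By the Cauchy–Schwarz inequality, the defect computed under $\mathbb Q$ is at most $C\Delta^{1/2}$.

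The functions $f=a^{-1}b$ and $g=f\cdot b$ are bounded and satisfy bounds of the form (5). For $N\ge1$, set $r=N^{-6d}$, $m=\lceil N^6r^{-2}\rceil$ and $t_i=iT/m$. For a path $\xi$, define

$$G(\xi)=\sum_{i<m}f_r(\xi_{t_i})\cdot(\xi_{t_{i+1}}-\xi_{t_i})-\frac12\int_0^Tg_r(\xi_t)\,dt.$$

The Itô isometry and (7) give

$$\mathbb E_{\mathbb Q}|\log\Phi-G(Y)|^2\le C(\Delta^{1/2}+r^{1/d}+r^{-2}m^{-1})\le C(\Delta^{1/2}+N^{-6}).$$

Let $F$ be 1-Lipschitz. We may assume that it vanishes on the constant path $x$. Set $\chi(\xi)=(2-\|\xi-x\|_\infty/N)^+\wedge1$ and $F_N=F\chi\,(e^G\wedge N)$. The map $s\mapsto e^s\wedge N$ is $N$-Lipschitz and $|F\chi|\le2N$. Using the moments of $\Phi$ and of $\|Y-x\|_\infty$ for the two truncations, we get

$$|\mathbb EF(Y)-\mathbb E_{\mathbb Q}F_N(Y)|\le CN^{-1}+CN^2(\Delta^{1/4}+N^{-3}).$$

The same holds for $X$, with the same $F_N$. The uniform and Lipschitz norms of $F_N$ are at most $CmN^3/r\le CN^{j}$, with $j=j(d)$. By Proposition 1,

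$$\mathcal W(Y,X)\le C\bigl(N^{-1}+N^2\Delta^{1/4}+N^j\Delta^{\kappa_0/2}\bigr).$$

We conclude by taking for $N$ a small universal power of $1/\Delta$. □

**4. On coefficients that are invariant along a subspace.** All constants in this section are universal. Let $V\ne\mathbb R^d$ be a subspace and set $k=\dim V^\perp$. We write points as $(x,y)\in V^\perp\times V$ and processes as $Z=(Z',Z'')$. Let $c$ be smooth, $\mathcal S_\Lambda$-valued and independent of $y$. On functions of $x$ alone, $L_c$ acts as a uniformly elliptic operator in $k$ variables.

Fix $\theta\in(0,1/16)$. Let $w(x)$ solve $L_cw=0$ in $\{\theta<|x|<1\}$, with $w=0$ on $\{|x|=\theta\}$ and $w=1$ on $\{|x|=1\}$. Set $p=\min_{|x|=2\theta}w$. The function $|x|$ is a subsolution, and so is $|x|^{-s}$ for $s=d\Lambda^2$. Hence

$$|x|-\theta\le w(x)\le\frac{\theta^{-s}-|x|^{-s}}{\theta^{-s}-1},\qquad \theta\le p\le1.\tag{9}$$

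A *visit* of an admissible martingale $Z$ begins when $|Z'|\le\theta$ and ends when $|Z'|$ next equals $2\theta$.

LEMMA 1. *The mean duration of a visit is at most $C\theta^2$. Assume that, after each visit, $|Z'|$ reaches $1$ before $\theta$ with conditional probability at least $p$. Then the mean number of visits made before $|Z'|$ reaches $1$ is at most $1/p$. This assumption holds for the $c$-diffusion.*

PROOF. The drift of $|Z'|^2$ is at least $\Lambda^{-1}$, which gives the first claim. The number of visits is dominated by a geometric variable of parameter $p$. For the $c$-diffusion, the probability in question is the value of $w$. □

LEMMA 2. *There is a universal $\beta\in(0,\gamma)$ with the following property. Let $u\in\mathcal C^2$ satisfy $|u|\le1$, $|L_cu|\le1$ and $\|\nabla_yu\|_{\mathcal C^\gamma}\le1$ on $\{|x|\le1,\ |y|\le1\}$. Then there is an affine function $\ell$, with $\nabla_y\ell=\nabla_yu(0,0)$, such that*

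$$|u(x,y)-\ell(x,y)|\le C\bigl(\theta^\beta p+|y|^{1+\gamma}\bigr)\qquad\text{for }|x|\le2\theta,\ |y|\le1.\tag{10}$$

PROOF. *Step 1: reduction to $k$ variables.* Set $\varphi(x)=u(x,0)$ and $\zeta=\nabla_yu(0,0)$. Then

$$|u(x,y)-\varphi(x)-\zeta\cdot y|\le C(|x|+|y|)^{1+\gamma}.\tag{11}$$

For $R\le1$, let $v_R(x)$ solve $L_cv_R=0$ in $\{|x|<R\}$ with boundary values $\varphi$. Run the $c$-diffusion from $(x,0)$ until the first time $\tau$ when $|Z'|=R$ or $|Z''|=1$. We have $\mathbb E\tau+\mathbb E|Z''_\tau|^2\le CR^2$.

At $Z_\tau$, the function $u-\zeta\cdot y-v_R$ is bounded by $C(R+|Z''_\tau|)^{1+\gamma}$. This follows from (11) if $|Z'_\tau|=R$, and from boundedness if $|Z''_\tau|=1$. The Itô formula then gives

$$|\varphi-v_R|\le CR^{1+\gamma}\qquad\text{on }\{|x|\le R\}.\tag{12}$$

If $k=1$, then $v_{2\theta}$ is affine, and (10) follows from (11), (12) and $p\ge\theta$. We now assume $k\ge2$.

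*Step 2: oscillation of a solution.* Let $4\theta\le R\le1$, and let $v(x)$ solve $L_cv=0$ in $\{|x|<R\}$ with $|v|\le1$. We claim that

$$\operatorname*{osc}_{|x|\le2\theta}v\le C\,(\theta/R)^\beta\,p/R.\tag{13}$$

Set $\bar v=\max_{|x|\le\theta}v$. Let $M(s)$ be the least $M\ge0$ such that $v-\bar v\le Mw$ on $\{\theta\le|x|\le s\}$. By the maximum principle, it suffices to check this inequality on $\{|x|=s\}$. Thus $M(R)\le3/R$ by (9).

For $4\theta\le s\le R$, the solution $\psi=M(s)w-(v-\bar v)$ is nonnegative on $\{\theta\le|x|\le s\}$. By the minimum principle, the sphere $\{|x|=s/2\}$ contains a point where $v\le\bar v$. At this point, $\psi\ge M(s)w$. The sphere is connected, so the Harnack inequality for $\psi$ and $w$ gives $\psi\ge c_0M(s)w$ on the whole sphere, with $c_0\in(0,1)$ universal. Hence $M(s/2)\le(1-c_0)M(s)$.

By iteration, $M(2\theta)\le C(\theta/R)^\beta/R$ for a universal $\beta$, which we may take smaller than $\gamma$. The Harnack inequality also gives $w\le Cp$ on $\{|x|=2\theta\}$. Applying these bounds to $v$ and to $-v$, we get

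$$\operatorname*{osc}_{|x|\le2\theta}v-\operatorname*{osc}_{|x|\le\theta}v\le C(\theta/R)^\beta p/R.$$

By the Harnack inequality again, the left-hand side is at least a universal fraction of its first term. This proves (13).

*Step 3: summation.* Let $R_j=2^{-j}$, and let $J$ be the largest index with $R_J\ge4\theta$. Write

$$\varphi=v_{R_0}+\sum_{j=1}^J(v_{R_j}-v_{R_{j-1}})+(\varphi-v_{R_J}).$$

By (12), the term of index $j$ is a solution in $\{|x|<R_j\}$ bounded by $CR_j^{1+\gamma}$. By (13),

$$\operatorname*{osc}_{|x|\le2\theta}\varphi\le C\theta^\beta p\sum_{j\ge0}R_j^{\gamma-\beta}+C\theta^{1+\gamma}\le C\theta^\beta p.$$

Together with (11), this gives (10). □

**5. Error estimates.** We fix the universal exponents

$$\alpha=\beta/2,\qquad q=1/(1-\alpha),\qquad \varepsilon=\alpha/(2d).$$

Note that $q(2-\beta)=2$. We measure the distance from $u$ to the affine functions by

$$\mathcal E(u;z,R)=\inf_{\ell\text{ affine}}\ \sup_{B(z,10R)}|u-\ell|.$$

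Let $D\subset\mathbb R^d$ be closed, and let $\mathcal B$ be a family of mollified coefficients $a_r$ with $a\in\mathcal A$. In Sections 5.1 and 5.2 we work under the following hypothesis. We shall see in Section 5.3 that it always holds.

HYPOTHESIS 1. *Every cone that is a limit in $\mathrm L^1_{\rm loc}$ of $c_m(x_m+R_m\,\cdot)$, with $c_m\in\mathcal B$, $x_m\in D$ and $R_m\to0$, is well posed.*

Given $c\in\mathcal B$ and $\eta\in(0,1)$, a scale $R\le\eta$ is *good* at the point $z$ if

$$\int_{\eta R<|y|<R/\eta}\frac{|y\cdot\nabla c(z+y)|}{|y|^d}\,dy\le\eta.$$

Otherwise it is *bad* at $z$.

5.1. *One change of scale.*

LEMMA 3. *Assume Hypothesis 1. There is a universal $C_0$ such that, for each $\theta\in(0,1/200)$, some $\eta\in(0,1)$ has the following property.*

*Let $c\in\mathcal B$, $x\in D$, $R\le\eta$ and $\tilde c=c(x+R\,\cdot)$. Let $G$ be the set of $z\in\overline B(0,1)$ such that $R$ is good at $x+Rz$. Let $u\in\mathcal C^2(B(0,10))$ satisfy $|u|\le1$ and $|L_{\tilde c}u|\le\eta$. Let $X$ be an admissible martingale that starts from $0$ and stays in $\overline B(0,1)$ up to a stopping time $\tau$, with $\mathbb E\int_0^\tau|A_t-\tilde c(X_t)|\,dt\le\eta$.*

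*Then, for every $z\in\overline B(0,1)$ with $\operatorname{dist}(z,G)\le\theta$,*

$$\bigl(\theta^{-2}\mathcal E(u;z,\theta)\bigr)^q\Bigl(\theta^2+\mathbb E\int_0^\tau\mathbf 1_{\{\operatorname{dist}(X_t,G)\le2\theta\}}\,dt\Bigr)\le C_0.\tag{14}$$

PROOF. Fix $\theta$, and consider any sequence of such data, indexed by $m$, with $\eta_m\to0$. It suffices to show that, along a subsequence, the upper limit of the left-hand side of (14) is bounded by a universal constant. We continue $X^m$ after $\tau_m$ as a $\tilde c_m$-diffusion.

Along a subsequence, $\tilde c_m\to a\in\mathcal A$ in $\mathrm L^1_{\rm loc}$, $u_m\to u$ locally uniformly in $B(0,10)$, and $z_m\to z$. The sets $G_m$ are nonempty. By the definition of a good scale, every limit of points of $G_m$ is a vertex of $a$. Thus $a$ is a cone, with a vertex $z_0\in\overline B(0,1)$ and a spine $V$. For large $m$, the set $G_m$ lies within distance $\theta$ of $z_0+V$. By Hypothesis 1, $a$ is well posed, so $X^m$ converges in law to the $a$-diffusion $X$.

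Let $u^r$ solve $L_{a_r}u^r=0$ in $B(0,8)$ with boundary values $u$. The $\tilde c_m$-diffusions and the $a_r$-diffusions both converge to the $a$-diffusion. Representing $u_m$ and $u^r$ by their values at the exit from $B(0,8)$, we see that they have the same limit. By equicontinuity, $u^r\to u$ locally uniformly as $r\to0$.

If $V=\mathbb R^d$, then $a$ is constant and $u=u^r$. In this case $\mathcal E(u;z,\theta)\le C\theta^2$ and $\mathbb E\tau_m\le C$, which gives the bound.

Otherwise, $a_r$ is invariant along $V$. Apply Section 4 to $a_r$ with the parameter $10\theta$, after multiplying all lengths by 3 and placing the origin at the projection of $z$ on $z_0+V$. Let $p_r$ be the corresponding probability. By (8) and Lemma 2,

$$\mathcal E(u^r;z,\theta)\le C\theta^\beta p_r.$$

Let $I_r$ be the mean time that the $a_r$-diffusion from $0$ spends at distance less than $30\theta$ from $z_0+V$, before this distance reaches 3. By Lemma 1, $I_r\le C\theta^2/p_r$. Since $q(2-\beta)=2$,

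$$\bigl(\theta^{-2}\mathcal E(u^r;z,\theta)\bigr)^q(\theta^2+I_r)\le Cp_r^{\,q-1}\le C.\tag{15}$$

It remains to compare the occupation times. Apply the portmanteau theorem for each $t$, first to closed sets and then to open sets of paths. The integration in $t$ is justified by the uniform exponential tails of exit times from the unit ball. We get

$$\begin{aligned}\limsup_m\mathbb E\int_0^{\tau_m}\mathbf 1_{\{\operatorname{dist}(X^m_t,G_m)\le2\theta\}}\,dt
&\le\int_0^\infty\mathbb P\Bigl[\operatorname{dist}(X_t,z_0+V)\le3\theta,\ \sup_{s\le t}|X_s|\le1\Bigr]dt\\
&\le\liminf_{r\to0}I_r.\end{aligned}$$

Both $\mathcal E(u_m;z_m,\theta)$ and $\mathcal E(u^r;z,\theta)$ tend to $\mathcal E(u;z,\theta)$, so (15) gives the bound. □

5.2. *The elliptic case.* For an admissible martingale $X$ and a stopping time $\tau$, set

$$\mathrm{Err}=\mathbb E\Bigl[u(X_\tau)-u(X_0)-\int_0^\tau L_cu(X_t)\,dt\Bigr].$$

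PROPOSITION 2. *Assume Hypothesis 1 and let $\varrho>0$. There is a constant $C$, depending on $d,\Lambda,K,\mathcal B,D$ and $\varrho$, with the following property. Let $c=a_r\in\mathcal B$, and let $u$ be of class $\mathcal C^2$ on the $\varrho$-neighborhood of $D$. If $X$ stays in $D$ up to $\tau$ and $\mathbb E\tau<\infty$, then*

$$|\mathrm{Err}|\le Cr^{-\varepsilon}\bigl(\|u\|_\infty+\|L_cu\|_\infty\bigr)(1+\mathbb E\tau)\Bigl(\mathbb E\int_0^\tau|A_t-c(X_t)|\,dt\Bigr)^\alpha.\tag{16}$$

PROOF. *Step 1: the constants.* A universal constant $C_1\ge1$ will appear in (18). Choose $\theta\in(0,1/200)$ with $C_1\le\theta^{-\varepsilon/2}$, and take $\eta$ from Lemma 3. Set $R_0=\min(\eta,\varrho/10)$.

The annuli that define the good scales among $\theta^jR_0$, $j\ge0$, lie in the unit ball and have bounded overlap. Since $[c]\le K$, at most $N=N(K,\theta,\eta)$ of these scales are bad at any given point.

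Fix $g>\|L_cu\|_\infty$ and set

$$e(x,R)=R^{-2}\mathcal E(u;x,R)+g/\eta,\qquad \delta=R^{-2}\,\mathbb E\int_0^\tau|A_t-c(X_t)|\,dt.$$

We prove the following claim by induction on $n\ge0$, for suitable constants $C_2$ and $C_3$.

*Let $R=\theta^jR_0$ satisfy $\theta^nR\le r$. Let $S\subset D\cap\overline B(x,R)$ be a closed set at each point of which at most $k$ of the scales $R,\theta R,\dots,\theta^{n-1}R$ are bad. If $X$ starts from $x$ and stays in $S$ up to $\tau$, then*

$$|\mathrm{Err}|\le M_{n,k}\,R^2e(x,R)\,\delta^\alpha,\qquad M_{n,k}=C_2C_1^n(1+C_3n)^k.\tag{17}$$

We rescale so that $x=0$ and $R=1$. Subtracting an affine function from $u$ does not change $\mathrm{Err}$. After doing so and dividing by $e(x,R)$, we may assume that $|u|\le1$ and $|L_cu|\le\eta$ on $B(0,10)$, and that $e(0,1)=1$. Note that $\mathbb E\tau\le C$, and hence $\delta\le C$.

*Step 2: the case $n=0$.* As $R\le r$, the rescaled coefficient has a universal Lipschitz constant. The interior $\mathrm W^{2,p}$ estimate ([11], Theorem 9.11) bounds $\|\nabla^2u\|_{\mathrm L^{2d}(B(0,1))}$. By the Itô formula, the Cauchy–Schwarz inequality and Krylov's estimate,

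$$|\mathrm{Err}|\le C\,\mathbb E\int_0^\tau|A_t-c(X_t)|\,|\nabla^2u(X_t)|\,dt\le C\delta^{1/2}\le C\delta^\alpha.$$

*Step 3: the induction.* We always have $|\mathrm{Err}|\le C$. Thus (17) holds when $\delta>\eta$, provided that $C_2\ge C\eta^{-\alpha}$. Assume now that $\delta\le\eta$.

Set $\tau_0=0$, and let $\tau_{i+1}$ be the minimum of $\tau$ and of the first exit time from $B(X_{\tau_i},\theta)$ after $\tau_i$. All sums below run over the indices $i$ with $\tau_i<\tau$. Set

$$S_i=S\cap\overline B(X_{\tau_i},\theta),\qquad e_i=e(X_{\tau_i},\theta),\qquad \delta_i=\theta^{-2}\,\mathbb E\Bigl[\int_{\tau_i}^{\tau_{i+1}}|A_t-c(X_t)|\,dt\Bigm|\mathcal F_{\tau_i}\Bigr].$$

Then $\mathbb E\sum\theta^2\delta_i=\delta$. Call the index $i$ *good* if $S_i$ meets the set $G$ of Lemma 3, and *bad* otherwise.

If $i$ is bad, the current scale is bad at every point of $S_i$. At most $k-1$ of the remaining scales are then bad at each of these points. If $k=0$, there is no bad index. By the induction hypothesis, the conditional error on $[\tau_i,\tau_{i+1}]$ is at most $M_{n-1,k}\theta^2e_i\delta_i^\alpha$ for good $i$, and at most $M_{n-1,k-1}\theta^2e_i\delta_i^\alpha$ for bad $i$. The Hölder inequality gives

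$$|\mathrm{Err}|\le\delta^\alpha\Bigl[M_{n-1,k}\Bigl(\mathbb E\sum_{\rm good}\theta^2e_i^q\Bigr)^{1/q}+M_{n-1,k-1}\Bigl(\mathbb E\sum_{\rm bad}\theta^2e_i^q\Bigr)^{1/q}\Bigr].$$

For every index but the last, $|X_{\tau_{i+1}}-X_{\tau_i}|^2=\theta^2$. The conditional mean of this squared increment is at most $d\Lambda$ times that of $\tau_{i+1}-\tau_i$. Hence

$$\mathbb E\sum\theta^2\le C,\qquad \mathbb E\sum_{\rm good}\theta^2\le\theta^2+d\Lambda\,\mathbb E\int_0^\tau\mathbf 1_{\{\operatorname{dist}(X_t,G)\le2\theta\}}\,dt.$$

Moreover, $e_i\le\theta^{-2}\mathcal E(u;X_{\tau_i},\theta)+1\le2\theta^{-2}$. Using Lemma 3 for the good indices, we obtain

$$\Bigl(\mathbb E\sum_{\rm good}\theta^2e_i^q\Bigr)^{1/q}\le C_1,\qquad\Bigl(\mathbb E\sum_{\rm bad}\theta^2e_i^q\Bigr)^{1/q}\le C_3,\tag{18}$$

where $C_1$ is universal and $C_3=C\theta^{-2}$. Since $C_1M_{n-1,k}+C_3M_{n-1,k-1}\le M_{n,k}$, the claim follows.

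*Step 4: conclusion.* Take $R=R_0$, $k=N$, and the least $n$ with $\theta^nR_0\le r$. Then $C_1^n\le Cr^{-\varepsilon/2}$ and $(1+C_3n)^N\le Cr^{-\varepsilon/2}$. Cut a general interval $[0,\tau]$ at the successive exits from balls of radius $R_0$. The mean number of pieces is at most $C(1+\mathbb E\tau)$. Applying (17) to each piece and using the Hölder inequality gives (16). □

5.3. *Conical coefficients.*

PROPOSITION 3. *Every cone $a\in\mathcal A$ is well posed.*

PROOF. We use a descending induction on the dimension of the spine $V$, and we place a vertex at $0$. If $V=\mathbb R^d$, then $a$ is constant and there is nothing to prove. Assume that $V\ne\mathbb R^d$ and that all cones of $\mathcal A$ with a spine of larger dimension are well posed. Let $X$ be any $a$-diffusion.

*Step 1: away from the spine.* Let $\mathcal B=\{a_r:0<r\le1\}$, and let $D$ be a compact set disjoint from $V$. We check Hypothesis 1.

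Let $\phi$ be the mollifier at scale 1. Homogeneity gives $a_r(z)=a_1(z/r)$ and

$$z\cdot\nabla a_1(z)=\int a(z-y)\operatorname{div}(y\phi(y))\,dy.$$

Thus $|z\cdot\nabla a_r(z)|\le C$ uniformly in $r$. For $c_m(z)=a_{r_m}(x_m+R_mz)$, this reads $|(x_m+R_mz)\cdot\nabla c_m(z)|\le CR_m$. If $R_m\to0$ and $x_m\to x_\infty\in D$, every limit of $c_m$ is therefore invariant along $x_\infty$, and also along $V$. Since $x_\infty\notin V$, Hypothesis 1 follows from the induction hypothesis.

We apply Proposition 2 to $X$ with $c=a_r$. By (7), for bounded stopping times and for bounded $u$ and $L_cu$, the right-hand side of (16) is $O(r^{-\varepsilon+\alpha/d})$. This tends to $0$ with $r$, and we obtain the following property.

(P) *Let $O\subset\mathbb R^d\setminus V$ be open and $r_m\to0$. If $u_m\in\mathcal C^2(O)$, and if $u_m\to u$ and $L_{a_{r_m}}u_m\to g$ locally uniformly in $O$, then $u(X_t)-\int_0^tg(X_s)\,ds$ is a local martingale while $X$ is in $O$.*

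*Step 2: the resolvent.* Fix $\lambda>0$ and $f\in\mathcal C_c^\infty(\mathbb R^d)$. Let $u_r$ be the bounded solution of $\lambda u_r-L_{a_r}u_r=f$. For $e\in V$, the function $\partial_eu_r$ solves the same equation with right-hand side $\partial_ef$. By the maximum principle and Section 2.3, $u_r$ and $\partial_eu_r$ are bounded in $\mathcal C^\gamma(\mathbb R^d)$, uniformly in $r$.

Choose $r_m\to0$, independently of $X$, such that $u_{r_m}\to u$ locally uniformly. Set $g=\lambda u-f$. By (P), the process

$$N_t=u(X_t)-\int_0^tg(X_s)\,ds$$

is a local martingale off $V$. We show that it is a martingale.

*Step 3: across the spine.* We use the notation of Section 4, with $X=(X',X'')$. Fix $\theta\in(0,1/16)$. Along a further subsequence, the functions $w$ associated with $a_{r_m}$ converge locally uniformly in the open annulus, and the numbers $p$ converge to a limit $p\ge\theta$. By (9), the limit function vanishes continuously on $\{|x|=\theta\}$. By (P), composing it with $X$ gives a bounded martingale until the exit from the annulus. So $X$ satisfies the assumption of Lemma 1 with this $p$.

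Lemma 2 also passes to the limit. For each $y_0\in V$, there is an affine $\ell$ such that

$$|u(x,y)-\ell(x,y)|\le C\bigl(\theta^\beta p+|y-y_0|^{1+\gamma}\bigr)\qquad\text{for }|x|\le2\theta.$$

Here $C$ depends on $f$ and $\lambda$ but not on $\theta$. The bound holds for all $y$, because $u$ and $\nabla_y\ell$ are bounded.

Let $\tau'\le\tau$ be bounded stopping times such that $|X'|<1$ on $[\tau',\tau)$. Between visits, $N$ is a martingale. At the beginning of a visit, take for $y_0$ the current value of $X''$. The process $\ell(X)$ is a martingale, and the increment of $X''$ during the visit has second moment at most $C\theta^2$. Hence the conditional mean of the increment of $N$ during the visit, stopped at $\tau$, is at most

$$C(\theta^\beta p+\theta^{1+\gamma}+\theta^2)\le C\theta^\beta p$$

in absolute value. The mean number of visits is at most $1/p$. Therefore $|\mathbb E[N_\tau-N_{\tau'}\mid\mathcal F_{\tau'}]|\le C\theta^\beta$, and we let $\theta\to0$.

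Thus $N$ is a local martingale on each of the open sets $\{|x|<1\}$ and $\{|x|>0\}$, which cover $\mathbb R^d$. It is bounded on bounded time intervals, so it is a martingale.

It follows that $\mathbb E\int_0^\infty e^{-\lambda t}f(X_t)\,dt=u(X_0)$ for every $a$-diffusion. Hence all $a$-diffusions with the same starting point have the same one-dimensional marginals. As this holds for every starting point, $a$ is well posed ([24], Theorem 6.2.3). □

5.4. *The law of the path.* By Proposition 3, Hypothesis 1 holds when $D=\mathbb R^d$ and $\mathcal B$ is the family of all mollifications of elements of $\mathcal A$. For this choice, the constant in (16) depends only on $d$, $\Lambda$ and $K$.

PROOF OF PROPOSITION 1. We may assume $\delta\le1$. Set $r=\delta^d$ and $c=a_r$, and continue $X$ after time $T$ as a $c$-diffusion. By (7),

$$\mathbb E\int_0^\infty|A_t-c(X_t)|\,dt\le C\delta.$$

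Let $\Gamma_0=0<\Gamma_1<\cdots$ be the times of an independent Poisson process of rate $\lambda=n/T$, and include this process in the filtration. Let $P$ be the Markov kernel $\lambda(\lambda-L_c)^{-1}$.

For smooth $f$ with bounded derivatives and $|f|\le1$, the function $u=Pf$ satisfies $|u|\le1$ and $L_cu=\lambda(u-f)$. As $\Gamma_1$ is exponential, $\mathbb E\int_0^{\Gamma_1}L_cu(X_t)\,dt=\mathbb E(u-f)(X_{\Gamma_1})$. For $\tau=\Gamma_1$, we thus have

$$\mathrm{Err}=\mathbb Ef(X_{\Gamma_1})-Pf(X_0).$$

Apply (16) in this way after each time $\Gamma_{i-1}$. The total variation distance between the conditional law of $X_{\Gamma_i}$ and $P(X_{\Gamma_{i-1}},\cdot)$ has mean at most $Cr^{-\varepsilon}n\delta^\alpha=Cn\delta^{\alpha/2}$. Summing over $i$, the law of $(X_{\Gamma_i})_{0\le i\le n}$ is within $Cn^2\delta^{\alpha/2}$ in total variation of the law of the Markov chain with kernel $P$. The same holds for $X'$, with the same chain.

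Let $\widehat X$ be the piecewise linear path that takes the value $X_{\Gamma_i}$ at time $iT/n$. By Doob's inequality, $\max_{i\le n}|\Gamma_i-iT/n|\le n^{-1/3}$ outside an event of probability at most $Cn^{-1/3}$. The $1/3$-Hölder norm of $X-X_0$ on $[0,T+1]$ has bounded mean. Hence $\mathbb E|F(X)-F(\widehat X)|\le Cn^{-1/9}$, and likewise for $X'$. We obtain

$$|\mathbb EF(X)-\mathbb EF(X')|\le C\bigl(n^{-1/9}+n^2\delta^{\alpha/2}\bigr).$$

It remains to take $n=\lceil\delta^{-\alpha/8}\rceil$. □

Theorem 2 is now proved. Combined with (6), it gives the following bound for an approximation of the coefficients.

COROLLARY 1. *Assume* (4a)–(4b). *Let $Y$ be any weak solution, starting from $x$, for Borel coefficients $(a',b')$ that satisfy only* (4a). *Then*
$$\mathcal W(Y,X)\le C\sup_z\Bigl(\int_{B(z,1)}|a-a'|+|b-b'|\Bigr)^{\kappa/d}.$$

By (5), smoothing the coefficients, or averaging them over the cells of a cubic grid, thus produces a polynomially small error. This is a multidimensional counterpart of the error estimates of [17], Section 8, with closeness in mean in place of uniform closeness.

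**6. The Euler scheme.** Write $\underline t=h\lfloor t/h\rfloor$. The process $X^h$ is admissible, with $A_t=a(X^h_{\underline t})$ and $B_t=b(X^h_{\underline t})$. It remains to bound its defect.

6.1. *Any dimension.* We need a version of Krylov's estimate at the grid times; see [26] for results of this type.

PROOF OF THEOREM 1. Let $\varphi$ be $a$ or $b$, and set $\psi=|\varphi-\varphi_r|$. Since $|\nabla\varphi_r|\le C/r$,

$$\mathbb E\int_0^T|\varphi(X^h_{\underline t})-\varphi(X^h_t)|\,dt\le\mathbb E\int_0^T\psi(X^h_t)\,dt+\mathbb E\int_0^T\psi(X^h_{\underline t})\,dt+C\sqrt h/r.$$

The first term on the right is at most $Cr^{1/d}$ by (7).

Given the past at time $kh$, the variable $X^h_{kh+s}$ has a Gaussian density $g_s$. For $3h/4\le s\le h$, a direct computation gives $\int g_h^2/g_s\le C$. By the Cauchy–Schwarz inequality,

$$\mathbb E\psi(X^h_{(k+1)h})\le C\bigl(\mathbb E\psi^2(X^h_{kh+s})\bigr)^{1/2}.$$

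We average over $s$ and sum over $k$. The first step contributes $O(h)$, so the second term is at most

$$Ch+C\Bigl(\mathbb E\int_0^T\psi^2(X^h_t)\,dt\Bigr)^{1/2}\le Ch+Cr^{1/(2d)}.$$

The choice $r=h^{1/4}$ gives $\Delta(X^h)\le Ch^{1/(8d)}$, and Theorem 2 applies. □

6.2. *Dimension one.* In this case the second derivative is controlled by the equation, and an elementary argument gives an explicit order.

PROPOSITION 4. *Let $d=1$ and assume* (4a)–(4b). *For $f\in\mathcal C_b^2(\mathbb R)$,*
$$|\mathbb Ef(X^h_T)-\mathbb Ef(X_T)|\le C\|f\|_{\mathcal C^2}\sqrt h.$$

PROOF. By approximation, we may assume that $f$ is smooth with bounded derivatives. Let $v$ solve the backward Kolmogorov equation with coefficients $(a_r,b_r)$ and terminal value $f$. The maximum principle bounds $v$ and $\partial_tv$ by $C\|f\|_{\mathcal C^2}$. The equation and interpolation then give the same bound for $\partial_xv$ and $\partial_x^2v$, uniformly in $r$. Apply the Itô formula to $v$ along $X^h$ and along $X$, and let $r\to0$ using (7). The error is at most $C\|f\|_{\mathcal C^2}\Delta(X^h)$.

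Let $\varphi$ be the right-continuous version of $a$ or $b$. This choice affects only the first step, which contributes $O(h)$. Set

$$\Psi(x)=\int e^{-|z-x|/\sqrt h}\,|d\varphi|(z).$$

A point $z$ lies between $X^h_{\underline t}$ and $X^h_t$ with conditional probability at most $Ce^{-|z-X^h_{\underline t}|/\sqrt h}$. Also, $\Psi(x')\ge e^{-|x-x'|/\sqrt h}\Psi(x)$. Hence

$$\mathbb E|\varphi(X^h_t)-\varphi(X^h_{\underline t})|\le C\,\mathbb E\Psi(X^h_{\underline t})\le C\,\mathbb E\Psi(X^h_t).$$

The integral of $\Psi$ over any unit interval is at most $C\sqrt h$. By (6), $\Delta(X^h)\le C\sqrt h$. □

REMARK 1. The operator $\frac\rho2\frac d{dx}(a\frac d{dx})+b\frac d{dx}$ of [17] takes the form (1), with coefficients $\rho/a$ and $b/a$, in the variable $\int_0^xa(z)^{-1}\,dz$. Our results apply to the transformed process as soon as the coefficients are of uniformly locally bounded variation. For $d\ge2$, we do not treat divergence-form operators.

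**7. Examples.**

7.1. *Coefficients of finite radial variation.* Applying the Leibniz rule to $\varphi_r\psi_r$ and letting $r\to0$ gives

$$[\varphi\psi]\le\|\varphi\|_\infty[\psi]+\|\psi\|_\infty[\varphi].$$

The bounded functions of finite radial variation thus form an algebra. It contains the following functions.

- Bounded functions whose variation on unit segments is uniformly bounded, since mollification preserves this bound. Bounded Lipschitz functions and indicators of convex sets are of this type.
- Bounded semialgebraic functions. Their restrictions to lines have a uniformly bounded number of intervals of monotonicity [6].
- Indicators of bounded $\mathcal C^2$ domains $O$. The integral in (3) is then bounded by the supremum over $x$ of $\int_{\partial O}|n(z)\cdot(z-x)|\,|z-x|^{-d}\,dS(z)$. This supremum is finite by the classical estimate for double layer potentials ([9], Chapter 3).
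- For $d\ge2$, functions that are homogeneous of degree $0$ and Lipschitz on the unit sphere. For these, $|y\cdot\nabla\varphi(x+y)|\le C\min(|x|,|y|)/|x+y|$, and the resulting integral is bounded by scaling.

No transversality between the interfaces is required. In particular, Theorem 1 covers the coefficients of Bass and Pardoux [1], the rank-based particle systems that fall in their class (see, e.g., [12]), and media with finitely many touching inclusions.

7.2. *A coefficient for which the convergence is slow.* The following construction is inspired by Safonov's homogeneous solutions with small Hölder exponent [22].

PROPOSITION 5. *Let $d=4$, $T=1$ and $0<s<1/2$. There is a cone $a$ satisfying* (4a)–(4b) *for some $\Lambda$ and $K$, with $b=0$, for which the bound $\sup_{|x|\le1}\mathcal W(X^h,X)=O(h^\kappa)$ forces $\kappa\le2s$.*

PROOF. For $x=(x',x'')\in\mathbb R^2\times\mathbb R^2$, set

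$$u(x)=(|x'|^2-|x''|^2)\,|x|^{s-2},\qquad H=\nabla^2u.$$

If $e$ is a unit vector of the first factor orthogonal to $x'$, then $e\cdot He\ge s|x|^{s-2}$. Symmetrically, some unit vector of the second factor gives $e\cdot He\le-s|x|^{s-2}$. The positive and negative parts $H_\pm$ therefore have Frobenius norms comparable to $|x|^{s-2}$. Set $a(0)=\mathrm{Id}$ and, for $x\ne0$,

$$a=\mathrm{Id}+\frac{\operatorname{tr}H_-}{|H_+|^2}\,H_++\frac{\operatorname{tr}H_+}{|H_-|^2}\,H_-.$$

This matrix is uniformly elliptic, homogeneous of degree $0$ and Lipschitz on the sphere. It satisfies $L_au=0$ off the origin.

Exchanging $x'$ and $x''$ changes $u$ into $-u$ and preserves $L_a$. By uniqueness in law, $\mathbb E_0u(X_t)=0$. Stopping at the hitting time of $0$ then gives $\mathbb E_xu(X_t)=u(x)$ for every $x$. Hence $\mathbb E_xF(X)=u(x)$ for $F(\xi)=\int_0^1u(\xi_t)\,dt$.

Assume that the rate $h^\kappa$ holds. Multiplying $u$ by a cutoff that vanishes on $B(0,\delta)$ and equals 1 outside $B(0,2\delta)$ gives a function with Lipschitz constant $C\delta^{s-1}$. By (6), this changes the mean of $F$ by at most $C\delta^{1+s}$, both for $X$ and for $X^h$. With $\delta=h^{\kappa/2}$, we obtain

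$$|\mathbb E_xF(X^h)-u(x)|\le C(\delta^{1+s}+\delta^{s-1}h^\kappa)\le Ch^{\kappa/2},\qquad|x|\le1.$$

Now compare the starting points $x=(h,0,0,0)$ and $2x$. Since $a(x)=a(2x)$, the two first steps are Gaussian with the same covariance $ha(x)$, and their means differ by $h$. The density of one law with respect to the other is within $C\sqrt h$ of 1 in $\mathrm L^2$. The interval $[0,h]$ contributes $O(h)$ to the mean of $F$, so the Markov property gives

$$|\mathbb E_xF(X^h)-\mathbb E_{2x}F(X^h)|\le C\sqrt h.$$

It follows that $(2^s-1)h^s=u(2x)-u(x)\le C(h^{\kappa/2}+h^{1/2})$ for all small $h$. As $s<1/2$, we conclude that $\kappa\le2s$. □
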